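\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\dd}{\textup{d}}
\newcommand{\Top}{\textup{Top}}
\newcommand{\Div}{\textup{div}}

\begin{document}

\title{\bf On the values of the Saito number of plane curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Genzmer and Hernandes on the Saito number. The minimum of this number in an equisingularity class is obtained from the residue theorem and from the level curves of two functions, and it is computed in linear time. For $n<m$ and $1\leq k\leq \frac n2$, an explicit Saito basis shows that the curve
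\[y^n-x^m+x^{m-k}y^{n-k}=0,\]
which is equisingular to $y^n-x^m=0$, has Saito number $k$.
\end{abstract}

{\small\textbf{\textit{MSC --}} 14H20; 32S65, 14B05}

\section*{Introduction}

Let $C=\{f=0\}$ be a reduced germ of curve in $(\mathbb{C}^2,0)$, and let $\Omega^1(\log C)$ be the module of holomorphic $1$-forms $\omega$ such that $f$ divides $\omega\wedge\dd f$. Equivalently, the pull-back of $\omega$ to each branch of $C$ vanishes. K. Saito \cite{Saito} proved that this module is free of rank $2$, and that two of its elements form a basis if and only if their wedge product is $f\,\dd x\wedge\dd y$ up to a unit. The latter statement is \emph{Saito's criterion}. The \emph{Saito number} $\mathfrak{s}(C)$ is the least multiplicity $\nu(\omega)$ of an element of the module, and so it is the smaller of the two multiplicities in any basis.

This number varies in the equisingularity class $\Top(C)$. Its generic value was studied by Y. Genzmer \cite{G}, and methods for computing bases are developed in \cite{CCS,CFH}. In \cite{GH}, Genzmer and M. E. Hernandes proved two theorems on its non-generic values. The purpose of this article is to give simpler proofs of both, in slightly stronger forms.

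The first section deals with the minimal value. The following statement is \cite[Theorem 1]{GH}, with $O(b)$ in place of $O(2^b)$.

\begin{theorem}\label{T1}
Suppose that the minimal desingularization of $C$ consists of $b$ blowing-ups. From its dual graph, an algorithm using $O(b)$ arithmetic operations computes
\[\min_{C'\in\Top(C)}\mathfrak{s}(C'),\]
together with the colored and numbered dual graph of a $1$-form that attains this minimum.
\end{theorem}

The reduction to a minimum over colored graphs is due to \cite{GH}. There, the lower bound rests on Hertling's formula \cite{H} and on a result of Camacho--Sad type \cite[Proposition 3.1]{CFR}. It is attained by Lins Neto's construction \cite{LN}, which requires a model for each exceptional component and a solution of the nonlinear system of Camacho--Sad relations. Here the lower bound is proved directly, by counting zeros and residues. To attain it we solve one invertible linear system and glue just two pieces, each foliated by the levels of a function, at points where both foliations are regular.

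The second section deals with the intermediate values. The following statement is \cite[Theorem 2]{GH}, with explicit curves.

\begin{theorem}\label{T2}
Let $n=N\nu_0>1$ and $m=N\nu_1$, with $1\leq\nu_0<\nu_1$ coprime, and let $C=\{y^n-x^m=0\}$. The Saito numbers of the curves in $\Top(C)$ are exactly the integers $1\leq k\leq\lfloor\frac n2\rfloor$. The value $k$ is taken by
\[C_k=\left\{y^n-x^m+x^{m-k}y^{n-k}=0\right\}.\]
\end{theorem}

The proof in \cite{GH} computes the differential values of a recursively defined branch and applies the main theorem of \cite{CCS}. It then proceeds by an induction on $N$ with several cases, and uses the theory of generic curves. Ours is a single computation with Saito's criterion, valid for all $N$ and $k$ and independent of the first section. Trinomials have served as examples before: a Saito basis of $C_k$ for $(n,m,k)=(5,6,2)$ appears in \cite[Example 2]{GH0}, and branches of the form $y^n-x^m+x^{m-k}y^{n-2}=0$ are studied in \cite[Section 3]{CFH} by means of standard bases.

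\section{The least Saito number in $\Top(C)$.}

Smooth curves have Saito number $0$, so we assume that $C$ is singular. Let $E:(X,D)\to(\mathbb{C}^2,0)$ be its minimal desingularization: the strict transform of $C$ is smooth and the total transform has normal crossings. We identify the components of the exceptional divisor $D$ with the vertices of the dual tree $\mathbb{A}$, and we call $s_1$ the component created first. A \emph{curvette} of $s$ is a germ of smooth curve transverse to $s$ at a smooth point of $D$. The strict transform of $C$ consists of $n_s$ curvettes of each $s$. For a generic linear form $\ell$ we write
\[\Div(\ell\circ E)=L+\sum_{s\in\mathbb{A}}\rho_s\,s,\]
where $L$ is a curvette of $s_1$. Thus $\rho_{s_1}=1$, and any other $\rho_s$ is the sum of the $\rho_t$ over the one or two components $t$ through the point whose blowing-up creates $s$.

We use the following classical facts on curves and surfaces \cite{BHPV,Wall}.
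\begin{itemize}
\item The equisingularity class determines, and is determined by, the tree $\mathbb{A}$ with the self-intersections and the integers $n_s$.
\item The intersection form on the components of $D$ is negative definite.
\item A divisor $\Delta$ on $(X,D)$ is the divisor of a meromorphic function if and only if $\Delta\cdot s=0$ for all $s$. (For sufficiency, take a meromorphic equation $h$ of $E_*\Delta$. Then $\Delta-\Div(h\circ E)$ is supported on $D$ and orthogonal to every $s$, hence zero.)
\item (Castelnuovo's criterion.) A smooth rational curve of self-intersection $-1$ in a smooth complex surface can be blown down to a smooth point.
\end{itemize}

\subsection{The graph of a $1$-form.}

Let $\omega\neq0$ be a germ of holomorphic $1$-form; its zeros need not be isolated. Color $s$ \emph{white} if it is invariant by the foliation defined by $E^*\omega$, and \emph{black} otherwise. For any coloring, $W$ and $B$ denote the unions of the white and of the black components, and $w_s$ denotes the number of white neighbors of $s$. Let $\mu_s$ be the vanishing order of $E^*\omega$ along $s$, and set
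\[M=W+\sum_{s\in\mathbb{A}}\mu_s\,s,\qquad d_s=-M\cdot s.\]
The \emph{graph of $\omega$} is the colored tree $\mathbb{A}$, numbered by the pairs $(\rho_s,d_s)$.

Let $\Omega_W$ be the bundle of $1$-forms with logarithmic poles along $W$. In coordinates with $D\subset\{uv=0\}$, it is generated by $\dd u/u$ or $\dd u$, according as $\{u=0\}$ lies in $W$ or not, and likewise by $\dd v/v$ or $\dd v$. If $g$ is a local equation of $M$, the invariance of $W$ says that
\[\eta=E^*\omega/g\]
is a holomorphic section of $\Omega_W$. By the definitions of $\mu_s$ and of the colors, neither the residue of $\eta$ along a white component nor its pull-back to a black component vanishes identically. As $g$ varies, these define respectively a holomorphic section of $\mathcal{O}(-M)|_s$, which has degree $d_s$, and a meromorphic section of $\Omega^1_s\otimes\mathcal{O}(-M)|_s$, which has degree $d_s-2$. Counting with multiplicities, we get
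\begin{equation}\label{count}
d_s=\begin{cases}
\#\{\text{zeros of }\textup{Res}_s\,\eta\}&\text{if $s$ is white,}\\
2+\#\{\text{zeros of }\eta|_s\}-\#\{\text{poles of }\eta|_s\}&\text{if $s$ is black.}
\end{cases}
\end{equation}
When $\omega$ has an isolated zero, (\ref{count}) says that $d_s+w_s$ is the sum of the indices $\textup{Ind}$ of the foliation along a white $s$, and that $d_s+w_s-2$ is its total order of tangency with a black $s$. So in that case our graph is the double numbered colored graph which serves as the topological data of $\omega$ in \cite{GH}.

\begin{definition}
A coloring of $\mathbb{A}$, together with integers $(d_s)_{s\in\mathbb{A}}$, is an \emph{admissible graph} if
\begin{enumerate}
\item[a)] $d_s\geq n_s$ for every white $s$;
\item[b)] $d_s\geq 2-w_s$ for every black $s$;
\item[c)] every connected component of $W$ contains some $s$ with $d_s>0$.
\end{enumerate}
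It is \emph{tight} if, moreover, equality holds in (b) for every black $s$.
\end{definition}

The formula in the next statement is Hertling's \cite{H}; see \cite{FFM} for related formulas. The use of the intersection form in the proof of (c) is in the spirit of Toma's proof of the Camacho--Sad theorem \cite{Toma}.

\begin{proposition}\label{necessary}
The graph of any nonzero $\omega\in\Omega^1(\log C)$ is admissible, and
\[\nu(\omega)=-1+\sum_{s\in\mathbb{A}}\rho_sd_s.\]
\end{proposition}

\begin{proof}
Substituting $y=tx$ in $\omega$ shows that $\mu_{s_1}$ is $\nu(\omega)$ if $s_1$ is white, and $\nu(\omega)+1$ if it is black. In both cases $M\cdot L=\nu(\omega)+1$, and the formula is the equality $M\cdot\Div(\ell\circ E)=0$.

(a) Suppose that the strict transform $\{v=0\}$ of a branch of $C$ meets the white component $s=\{u=0\}$, and write $\eta=P\,\dd u/u+Q\,\dd v$. The pull-back of $\eta$ to $\{v=0\}$ vanishes, so $P(u,0)=0$. Hence the residue $P(0,v)$ vanishes at each of these $n_s$ points, and (\ref{count}) applies.

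(b) The poles of $\eta|_s$ are simple and lie on $s\cap W$, and (\ref{count}) applies again.

(c) Suppose that $d_s=0$ for all $s$ in a connected component $K$ of $W$. Choose a curvette $\gamma_t$ of each $t\in\mathbb{A}$. The divisor $M+\sum_t d_t\gamma_t$ is orthogonal to every component of $D$, so it is the divisor of a function $g$. Near $K$ this function is an equation of $M$. Thus $\eta=E^*\omega/g$ is defined on a whole neighborhood of $K$, and its residue along each $s\subset K$ is a constant $r_s\neq0$. Put $Z=\sum_{s\subset K}r_s\,s$.

Fix $s\subset K$. Near $s$, the logarithmic form $\eta-\frac{r_s}{\rho_s}E^*\frac{\dd\ell}{\ell}$ has constant residues, which are the coefficients of
\[\Delta=Z-\frac{r_s}{\rho_s}\Div(\ell\circ E).\]
The coefficient of $s$ is zero, so the form restricts to a meromorphic $1$-form on $s$. The residues of this restriction add up to $\Delta\cdot s=Z\cdot s$. By the residue theorem, $Z\cdot s=0$ for all $s\subset K$. Since the intersection matrix of $K$ is invertible, $Z=0$, a contradiction.
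\end{proof}

\subsection{Construction of a $1$-form from two functions.}

The idea of gluing foliated surfaces and blowing down the result goes back to \cite{LN}. For functions with prescribed dicritical components, such as $R$ below, compare \cite{CC,BM}.

\begin{proposition}\label{sufficient}
Every tight admissible graph is the graph of a form $\omega\in\Omega^1(\log C')$ with an isolated zero, for some $C'\in\Top(C)$.
\end{proposition}

\begin{proof}
\emph{A function near $B$.} Choose two disjoint curvettes $\gamma_t,\gamma_t'$ of each black $t$, and a meromorphic function $R$ with
\[\Div(R)=\sum_{t\subset B}(\gamma_t-\gamma'_t).\]
It has no point of indeterminacy, is constant on each white component, and has degree one on each black component. So its levels define, on a neighborhood $U_B$ of $B$, a regular foliation that is everywhere transverse to each black component.

\emph{A function near $W$.} The intersection matrix of $W$ is invertible. Hence there are an integer $q>0$ and an integral divisor $Z=\sum_{s\subset W}z_s\,s$ such that
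\[Z\cdot s=-q\,d_s\leq 0\qquad\text{for every white }s.\]
All the $z_s$ are positive. Indeed, write $Z=Z^+-Z^-$, with $Z^\pm$ effective and without common component. Then $0\geq Z\cdot Z^-\geq-Z^-\cdot Z^-$, so $Z^-=0$. If some $z_s$ is zero, then $Z\cdot s\leq0$ forces $d_s=0$ and $z_t=0$ for the white neighbors $t$ of $s$. This propagates to a whole connected component of $W$, against (c).

Let $S$ be a disjoint union of curvettes, $d_s$ of them on each white $s$. The divisor
\[Z+qS-\sum_{t\subset B}(Z\cdot t)\,\gamma_t\]
is orthogonal to every component of $D$, so it is the divisor of a function $F$. On a neighborhood $U_W$ of $W$, this function is holomorphic with divisor $Z+qS$. Its levels define a foliation on $U_W$ that leaves $W$ and $S$ invariant.

\emph{Gluing.} Let $p\in W\cap B$, and let $s$ be the white component through $p$. Each of the two foliations is given by $\dd u=0$ in suitable coordinates $(u,v)$ at $p$ with $W=\{u=0\}$ and $B=\{v=0\}$: take $u=F^{1/z_s}$ for one, and $u=R-R(p)$ for the other. After rescaling, these coordinates give embeddings $\varphi_p$ and $\psi_p$ of the closed unit bidisc onto small neighborhoods of $p$ in $U_W$ and in $U_B$.

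Remove from $U_W$ the compact sets $\varphi_p(\{|u|=1\})$, which miss $W$. Remove from $U_B$ the compact sets $\psi_p(\{|v|=1\})$, which miss $B$. In the disjoint union of the two remaining pieces, identify $\varphi_p(\xi)$ with $\psi_p(\xi)$ for all $p$ and all $\xi$ in the open bidisc. The graph of this identification is closed, since it is the trace, on the product of the two pieces, of the compact images of the maps $(\varphi_p,\psi_p)$. The quotient is therefore a Hausdorff complex surface $X'$, and the two foliations define one foliation on it.

The curves $W$ and $B$ form in $X'$ a normal crossing divisor $D'$ with dual tree $\mathbb{A}$. Each component keeps a neighborhood, and hence its self-intersection. By Castelnuovo's criterion, we can blow the components down in the reverse order of their creation in $E$. This gives a sequence of blowing-ups $E':(X',D')\to(\mathbb{C}^2,0)$. The foliation descends to a punctured neighborhood of $0$, and its slope extends meromorphically to $0$ by Levi's extension theorem. So it is defined by a holomorphic form $\omega$ with coprime coefficients.

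\emph{The curve and the graph.} Take $n_s$ of the $d_s$ curvettes of $S$ on each white $s$, and $n_s$ leaves through distinct smooth points of $D'$ on each black $s$. Their images under $E'$ form a curve $C'\in\Top(C)$, and $\omega\in\Omega^1(\log C')$.

By construction, $\omega$ has the prescribed coloring. At a point of $W$, the foliation is defined by $\sigma\,\dd F/F$, where $\sigma$ is a reduced local equation of $S$ (a unit away from $S$). At a point of $B\setminus W$, it is defined by $\dd R$ or $\dd(1/R)$. These are nowhere vanishing sections of $\Omega_W$. The section $\eta$ associated with $\omega$ vanishes along no curve, so it differs from them by a unit. Therefore $\textup{Res}_s\,\eta$ has exactly $d_s$ zeros on a white $s$, while on a black $s$ the form $\eta|_s$ has no zero and $w_s$ simple poles. By (\ref{count}), $\omega$ has the prescribed numbering.
\end{proof}

\subsection{The algorithm.}

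\begin{proof}[Proof of Theorem \ref{T1}]
Lowering $d_s$ to $2-w_s$ at the black vertices preserves admissibility. Proposition \ref{necessary}, applied to each curve of $\Top(C)$, and Proposition \ref{sufficient} thus give
\begin{equation}\label{minimum}
\min_{C'\in\Top(C)}\mathfrak{s}(C')=-1+\min\sum_{s\in\mathbb{A}}\rho_sd_s,
\end{equation}
where the second minimum is over tight admissible graphs. They also show that any minimizing graph is the graph of a form attaining the left-hand side. For a fixed coloring, the best choice is $d_s=n_s$ on $W$, except that each connected component of $W$ carrying no branch receives $d_s=1$ at one vertex of least $\rho_s$. Running through the $2^b$ colorings is the algorithm of \cite{GH}, which is now justified.

To reach $O(b)$, we use standard dynamic programming on the tree. The sum in (\ref{minimum}) is a sum of local costs: $\rho_sd_s$ for a white vertex $s$, $2\rho_s$ for a black vertex $s$, and $-\rho_s$ for an edge joining a black vertex $s$ to a white one. Root $\mathbb{A}$ at $s_1$. On the subtree formed by $s$ and its descendants, consider the colorings and the numberings of the white vertices that satisfy (a), and satisfy (c) for the white components not containing $s$. Among these, let
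\begin{itemize}
\item $\beta_s$ be the least cost with $s$ black;
\item $\alpha^0_s$ be the least cost with $s$ white;
\item $\alpha_s$ be the least cost with $s$ white and (c) also true for the component of $s$.
\end{itemize}
Let $t$ range over the children of $s$, and put $e_t=\min\{\beta_t-\rho_t,\alpha^0_t\}$. Then
\begin{gather*}
\beta_s=2\rho_s+\sum_t\min\{\beta_t,\alpha_t-\rho_s\},\qquad
\alpha^0_s=\rho_sn_s+\sum_te_t,\\
\alpha_s=\begin{cases}\alpha^0_s&\text{if }n_s>0,\\
\alpha^0_s+\min\left\{\rho_s,\ \min_t(\alpha_t-e_t)\right\}&\text{if }n_s=0,\end{cases}
\end{gather*}
where a minimum over no child is $+\infty$. Indeed, if $s$ is black, the component of a white child $t$ lies in the subtree of $t$ and must satisfy (c) there. If $s$ is white, the components of its white children merge with that of $s$. When $n_s=0$, the merged component satisfies (c) if and only if $d_s\geq1$ or the component of some white child already does.

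Evaluating these formulas from the leaves to the root takes a bounded number of operations for each vertex and each edge. The value of (\ref{minimum}) is $\min\{\alpha_{s_1},\beta_{s_1}\}-1$, and retracing the optimal choices from the root gives a minimizing graph in $O(b)$ further steps.
\end{proof}

\begin{example}
For $(y^2-x^3)(y^3-x^2)=0$, the tree is a chain rooted at its middle vertex, with $(\rho_s)=(1,2,1,2,1)$ and $(n_s)=(0,1,0,1,0)$. From either end to the root, the triples $(\beta_s,\alpha^0_s,\alpha_s)$ are $(2,0,1)$, $(3,2,2)$ and $(4,2,3)$. The minimal Saito number is $3-1=2$, as found in \cite{GH}.
\end{example}

\section{Values of the Saito number on the class of $y^n-x^m=0$.}

Let $n=N\nu_0$ and $m=N\nu_1$, with $1\leq\nu_0\leq\nu_1$ coprime. Let $k\geq1$ satisfy $2k\leq n$ and $2k<m$; the last condition is automatic when $n<m$. Set
\[a=m-k>k,\qquad c=n-k\geq k,\qquad f=y^n-x^m+x^ay^c,\]
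so that $C_k=\{f=0\}$. We have
\begin{equation}\label{euler}
nxf_x+myf_y-mnf=\delta\,x^ay^c,\qquad\text{where }\ \delta=na+mc-mn=ac-k^2>0.
\end{equation}

\subsection{The curve $C_k$ and its Saito basis.}

\begin{lemma}\label{equisingular}
The curve $C_k$ is reduced and equisingular to $y^n-x^m=0$.
\end{lemma}

\begin{proof}
The number $\delta/N$ is a positive integer, and
\[f(t^{\nu_0},t^{\nu_1}z)=t^{N\nu_0\nu_1}\left(z^n-1+t^{\delta/N}z^c\right).\]
By the implicit function theorem, the $n$ roots of $f$ as a polynomial in $y$ are series $\zeta x^{\nu_1/\nu_0}+\cdots$ in $\mathbb{C}\{x^{1/\nu_0}\}$, one for each $\zeta$ with $\zeta^n=1$. Hence $f$ is reduced and has $N$ branches, each with semigroup $\langle\nu_0,\nu_1\rangle$, and any two of them have intersection multiplicity $\nu_0\nu_1$. The same holds for $y^n-x^m$, and these data determine the equisingularity class \cite{Wall}.
\end{proof}

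\begin{proposition}\label{basis}
The Saito number of $C_k$ is $k$.
\end{proposition}

\begin{proof}
Since $f$ is prime to $xy$, an element of $\Omega^1(\log C_k)$ that is divisible by a monomial stays in this module after the division. With $\theta=nx\,\dd y-my\,\dd x$, the module therefore contains
\begin{align*}
\omega_1&=\frac{x\,\dd f-mf\,\dd x}{y^{c-1}}=y^k\theta+x^a(cx\,\dd y-ky\,\dd x),\\
\omega_2&=\frac{y\,\dd f-nf\,\dd y}{x^{a-1}}=x^k\theta+y^c(ay\,\dd x-kx\,\dd y).
\end{align*}
The first expressions and (\ref{euler}) give
\[\omega_1\wedge\omega_2=\frac{f\,(mnf-nxf_x-myf_y)}{x^{a-1}y^{c-1}}\,\dd x\wedge\dd y=-\delta\,xyf\,\dd x\wedge\dd y.\]
It remains to remove the factor $xy$. Modulo $y$, we have $\omega_1\equiv cx^{a+1}\dd y$ and $\omega_2\equiv nx^{k+1}\dd y$. Modulo $x$, we have $\omega_1\equiv-my^{k+1}\dd x$ and $\omega_2\equiv ay^{c+1}\dd x$. So the forms
\[\eta_1=\frac{n\,\omega_1-cx^{a-k}\omega_2}{y},\qquad\eta_2=\frac{ay^{c-k}\omega_1+m\,\omega_2}{x}\]
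are holomorphic and belong to $\Omega^1(\log C_k)$. They satisfy
\[\eta_1\wedge\eta_2=-\delta\left(mn+ac\,x^{a-k}y^{c-k}\right)f\,\dd x\wedge\dd y,\]
so they form a basis by Saito's criterion. Both $\omega_i$ have multiplicity at least $k+1$, hence both $\eta_i$ have multiplicity at least $k$. Since $a>k$, the initial part of $\eta_1$ is $ny^{k-1}\theta$, of degree exactly $k$.
\end{proof}

\subsection{The range of the Saito number.}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{equisingular} and Proposition \ref{basis}, every integer $1\leq k\leq\lfloor\frac n2\rfloor$ is the Saito number of $C_k\in\Top(C)$.

Conversely, any $C'\in\Top(C)$ has multiplicity $n>1$. A form that does not vanish at the origin has only one invariant curve through it, and this curve is smooth; so $\mathfrak{s}(C')\geq1$. For a basis $\{\eta_1,\eta_2\}$ of $\Omega^1(\log C')$, Saito's criterion gives
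\[2\,\mathfrak{s}(C')\leq\nu(\eta_1)+\nu(\eta_2)\leq\nu(\eta_1\wedge\eta_2)=n.\qedhere\]
\end{proof}

\begin{remark}
The same curves settle the case $m=n\geq3$, which is treated separately in \cite{GH}. They realize every $1\leq k<\frac n2$, and the value $k=\frac n2$ does not occur. Otherwise, the initial parts of a basis would have degree $k$ and a nonzero wedge product. For each of them, say $P\,\dd x+Q\,\dd y$, the homogeneous polynomial $xP+yQ$ of degree $k+1<n$ vanishes on the $n$ tangent lines, so it is zero. Both initial parts would then be multiples of $x\,\dd y-y\,\dd x$, a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BM} J. Bretas and R. Mol, \emph{Logarithmic models and meromorphic functions in dimension two}, arXiv:2110.07637.

\bibitem{CC} F. Cano and N. Corral, \emph{Absolutely dicritical foliations}, Int. Math. Res. Not. (2011), 1926--1934.

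\bibitem{CCS} F. Cano, N. Corral and D. Senovilla-Sanz, \emph{Saito bases and standard bases for plane curves}, Publ. Mat. 70 (2026), 203--246.

\bibitem{CFR} J. Cano, P. Fortuny Ayuso and J. Rib\'on, \emph{The local Poincar\'e problem for irreducible branches}, Rev. Mat. Iberoam. 37 (2021); arXiv:2007.04757.

\bibitem{CFH} E. de Carvalho, P. Fern\'andez-S\'anchez and M. E. Hernandes, \emph{On the Saito basis for plane curves}, arXiv:2505.18868.

\bibitem{FFM} M. Falla Luza, P. Fern\'andez S\'anchez and D. Mar\'in, \emph{Formulae for indices of holomorphic foliations via reduction of singularities}, arXiv:2604.08464.

\bibitem{G} Y. Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\mathbb{C}^2,0)$}, Ann. Inst. Fourier 75 (2025), 1053--1107.

\bibitem{GH0} Y. Genzmer and M. E. Hernandes, \emph{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1904.03645.

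\bibitem{GH} Y. Genzmer and M. E. Hernandes, \emph{On the Saito number of plane curves}, arXiv:2406.13729.

\bibitem{H} C. Hertling, \emph{Formules pour la multiplicit\'e et le nombre de Milnor d'un feuilletage sur $(\mathbb{C}^2,0)$}, Ann. Fac. Sci. Toulouse Math. 9 (2000), 655--670.

\bibitem{LN} A. Lins Neto, \emph{Construction of singular holomorphic vector fields and foliations in dimension two}, J. Differential Geom. 26 (1987), 1--31.

\bibitem{Saito} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{Toma} M. Toma, \emph{A short proof of a theorem of Camacho and Sad}, Enseign. Math. 45 (1999), 311--316.

\bibitem{Wall} C. T. C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
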